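\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Fn}{\mathfrak F_n}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Spectral data characterization for higher-order\\[0.2cm] differential operators with singular coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
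\end{center}

{\bf Abstract.} We study the inverse spectral problem on a finite interval for quasi-differential operators of any order $n\ge2$ whose associated matrices have a square-integrable diagonal and integrable entries below it. In this class, Bondarenko derived a linear main equation and proved its unique solvability for data that come from an operator with simple eigenvalues. We remove the restriction on the eigenvalues and prove the converse. The spectral data of the whole class are characterized by asymptotics with $l_2$ remainders and by the non-vanishing of one finite determinant. The operator is recovered by a series that converges in $L_2$, and it is locally Lipschitz in the data. In the self-adjoint case, of either parity, explicit symmetry and sign conditions replace the determinant. We also recover all distribution coefficients of the Mirzoev--Shkalikov classes.

\section{Introduction}

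The subject of this paper is the inverse spectral problem for the system
\begin{equation}\label{sys}
Y'=(F(x)+\la E)Y,\qquad x\in(0,1),\quad F\in\Fn,\quad n\ge2 .
\end{equation}
Here $E$ is the matrix unit at the position $(n,1)$ and $N=[\de_{k+1,j}]_{k,j=1}^n$. The class $\Fn$ consists of the matrices $F$ such that $F-N$ is lower-triangular and traceless, with diagonal entries in $L_2(0,1)$ and the other entries in $L_1(0,1)$. The components of $Y$ are the quasi-derivatives $y^{[0]},\dots,y^{[n-1]}$ of a solution of the scalar equation $y^{[n]}=\la y$. In particular, \eqref{sys} is the regularized form \cite{MS16,MS19} of the equation $\ell_n(y)=\la y$, where
\begin{equation}\label{ell}
\ell_n(y)=y^{(n)}+\sum_{k=0}^{\lfloor n/2\rfloor-1}(\tau_{2k}y^{(k)})^{(k)}+\sum_{k=0}^{\lfloor (n-1)/2\rfloor-1}\bigl((\tau_{2k+1}y^{(k)})^{(k+1)}+(\tau_{2k+1}y^{(k+1)})^{(k)}\bigr)
\end{equation}
and the coefficients $\tau_\nu$ may be distributions.

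\subsection{Historical background}

For $n=2$, the class $\Fn$ corresponds to potentials in $W_2^{-1}$. Their spectral data were characterized in the self-adjoint case by Hryniv and Mykytyuk \cite{HM03}. Multiple eigenvalues of second-order operators were treated, for example, in \cite{BSY13,B20}. For $n>2$ and regular coefficients, the theory is due to Leibenzon and Yurko; see \cite{Yur02}.

Bondarenko extended Yurko's method of spectral mappings to distribution coefficients, beginning with uniqueness theorems \cite{B21,B23reg}. Our starting point is her paper \cite{B22}. Its main theorem (Theorem~3.6 in the arXiv numbering, which we use) concerns two problems of the class $\Fn$ with simple eigenvalues. It states that the linear main equation linking them is uniquely solvable. The coefficients of \eqref{ell} are then recovered in three classes, all contained in $W_2^{-1}$.

Existence results came later. The third order was studied in \cite{B23res}, and local solvability for any order in \cite{B23loc}. The closest work to ours is \cite{B24}. There the main equation is shown to be solvable for self-adjoint data under sign conditions, and the existence of an operator is deduced for $\tau_\nu\in W_2^{\nu-1}$. Uniform stability for $\tau_\nu\in W_2^\nu$ was proved in \cite{B26}. The theorems of \cite{B23loc,B24,B26} require simple eigenvalues and disjoint neighbouring spectra. In the normalization \eqref{xi} below, their existence results also require $\{l^{n-2}\xi_{l,k}\}\in l_2$ or more, whereas a general $F\in\Fn$ gives only $\{\xi_{l,k}\}\in l_2$. Difficulties with reconstruction and existence for rough coefficients are discussed in \cite{B25}.

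\subsection{Problem statement and methods}

For $a=0,1$, fix a permutation $(p_{1,a},\dots,p_{n,a})$ of $(0,\dots,n-1)$. These are the orders of the boundary forms. A \emph{problem} is a triple $\cL=(F,U_0,U_1)$, where $F\in\Fn$ and the $s$-th row of the constant matrix $U_a$ has $1$ at the position $p_{s,a}+1$ and zeros to the right of it. The permutation matrix of this form is denoted by $\Pi_a$.

Let $C(x,\la)$ be the matrix solution of \eqref{sys} with $C(0,\la)=U_0^{-1}$. Put
$$\Delta_k(\la)=\det[(U_1C(1,\la))_{s,j}]_{s,j=k+1}^n,\qquad k=1,\dots,n-1.$$
The zeros of $\Delta_k$ are the eigenvalues of \eqref{sys} under the first $k$ conditions $U_0Y(0)=0$ and the last $n-k$ conditions $U_1Y(1)=0$. Away from these zeros, there is a unique matrix solution $\Phi(x,\la)$ such that
$$M(\la):=U_0\Phi(0,\la)\ \text{is unit lower-triangular},\qquad B(\la):=U_1\Phi(1,\la)\ \text{is upper-triangular}.$$
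The first row of $\Phi$ consists of the \emph{Weyl solutions}, and $M$ is the \emph{Weyl matrix}. Both are meromorphic in $\la$, and $\Phi=CM$.

A \emph{data set} is a family $\cS=\{S_{\la_0}(\la)\}_{\la_0\in\mathbb C}$ of unit lower-triangular matrices with two properties. Each $S_{\la_0}$ is a polynomial in $(\la-\la_0)^{-1}$ with constant term $I$, and $S_{\la_0}=I$ outside a set without finite limit points. By Lemma~\ref{tri} below, there is exactly one data set for which $MS_{\la_0}^{-1}$ is holomorphic at each $\la_0$. We call it the \emph{spectral data} of $\cL$. If all the $\Delta_k$ have simple zeros, then \cite[Lemma~2.3]{B22} gives $S_{\la_0}=I+\mathcal N(\la_0)/(\la-\la_0)$, where $\mathcal N(\la_0)$ are the weight matrices of \cite{B22}.

\begin{prob}\label{prob}
Decide whether a given data set is the spectral data of a problem $\cL$ with $F\in\Fn$. If it is, find all such problems.
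\end{prob}

We solve Problem~\ref{prob} for all $n$ and all orders $p_{s,a}$, with no assumption on multiplicities or on common eigenvalues. The main equation is split into two parts. The first part accounts for the large eigenvalues and is always solvable. The second part is a finite linear system with a determinant $\mathfrak D(x)$. Our results are as follows.
\begin{enumerate}
\item A data set is the spectral data of some problem if and only if it has the natural $l_2$ asymptotics and $\mathfrak D(x)\ne0$ on $[0,1]$ (Theorem~\ref{main}).
\item The reconstruction is locally Lipschitz, even when multiple eigenvalues split (Theorem~\ref{stab}).
\item In the self-adjoint case, the asymptotics together with explicit algebraic conditions are necessary and sufficient (Theorem~\ref{sa}).
\item All the coefficients of \eqref{ell} are recovered in the full Mirzoev--Shkalikov classes (Theorem~\ref{coef}).
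\end{enumerate}

Several of our tools are borrowed. The singular integral equation is of Beals--Coifman type \cite{BC84}. The splitting of the potential into a Fourier-type term and a bounded remainder follows the $L_2$ theory of Zhou \cite{Z98}. Triangular changes of variables and the diagonal (Miura) form of $F$ come from \cite{DS85}. The finite step is a Darboux transformation (cf.\ \cite{Sak}). Approximation by finite perturbations of the data is used in \cite{Yur02,B23loc}, and a circle enclosing split eigenvalues in \cite{B20}. The self-adjoint argument adapts the vanishing lemmas of \cite{BDT88,B24}.

Section~2 contains the algebraic and asymptotic preliminaries. Section~3 constructs the main equation and proves the characterization and stability theorems. Sections~4 and~5 treat the self-adjoint case and the coefficients of \eqref{ell}. Section~6 is a summary.

\section{Preliminaries}

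We use the following \textbf{notation}.
\begin{enumerate}
\item $e_k$ are the coordinate columns, $E_{j,k}=e_je_k^T$, and $[A_1,A_2]=A_1A_2-A_2A_1$.
\item $\la=\rho^n$, $\Theta(\rho)=\diag(1,\rho,\dots,\rho^{n-1})$ and $\Omega=N+E$. Thus $\Theta^{-1}(N+\la E)\Theta=\rho\Omega$.
\item $\theta_1(\rho)\le\dots\le\theta_n(\rho)$ are the real parts of the $n$-th roots of $\la$. Also $\alpha_k=p_{k+1,0}-p_{k,0}$.
\item A tilde marks objects of the \emph{model problem} $\tilde\cL=(N,\Pi_0,\Pi_1)$. Other accents are used in the same way.
\item The letter $c$ denotes various positive constants.
\item A meromorphic row or matrix $A(\la)$ is \emph{subordinate} to $\cS$ if $AS_{\la_0}^{-1}$ is holomorphic at each $\la_0$. A square matrix \emph{has the data} $\cS$ if, moreover, $AS_{\la_0}^{-1}$ is invertible at $\la_0$.
\end{enumerate}
Since $F$ is traceless, $\det C=\det\Phi=\pm1$. Hence $\Phi(x,\cdot)$, $M$ and $B$ all have the spectral data of $\cL$.

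\subsection{Spectral data}

\begin{lem}\label{tri}
Let $Z\subset\mathbb C$ be finite. For $\la_0\in Z$, let $G_{\la_0}$ be an upper-triangular meromorphic germ at $\la_0$ with $\det G_{\la_0}\not\equiv0$. Suppose that, for each $j$, the orders of the entries $(G_{\la_0})_{jj}$ add up to zero. Then there is a unique rational matrix $Q$ such that $Q(\infty)=I$, $Q$ is holomorphic and invertible outside $Z$, and $QG_{\la_0}^{-1}$ is holomorphic and invertible at each $\la_0\in Z$.

This matrix is upper-triangular, and it has a unit diagonal if the germs do. The same holds with ``lower'' in place of ``upper''.
\end{lem}

\begin{proof}
Uniqueness follows from Liouville's theorem. Let $Q_{jj}$ be the product of the powers of $\la-\la_0$ with the prescribed orders. Suppose that $Q_{ii},\dots,Q_{i,j-1}$ have been found. Then $(QG_{\la_0}^{-1})_{ij}$ equals $Q_{ij}/(G_{\la_0})_{jj}$ plus a known germ. The ratio $Q_{jj}/(G_{\la_0})_{jj}$ is holomorphic and non-zero at $\la_0$. So the entry becomes holomorphic when $Q_{ij}/Q_{jj}$ is taken to be a suitable sum of principal parts at the points of $Z$.
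\end{proof}

For a data set $\cS$, let the \emph{multiplicity} $d_k(\la_0)$ be the largest pole order among the $k\times k$ minors of the first $k$ columns of $S_{\la_0}$. This number is unchanged by left multiplication by a holomorphic invertible germ. We record three facts.

(a) Row reduction over the holomorphic germs gives an upper-triangular $B_{\la_0}$ such that $B_{\la_0}S_{\la_0}^{-1}$ is holomorphic and invertible. For any such $B_{\la_0}$, the product of the first $k$ diagonal entries has order $-d_k(\la_0)$.

(b) For the spectral data of a problem, $d_k(\la_0)$ is the multiplicity of $\la_0$ as a zero of $\Delta_k$. Indeed, $U_1C(1,\la)=BM^{-1}$ gives $\Delta_k=B_{k+1,k+1}\cdots B_{nn}=\pm(B_{11}\cdots B_{kk})^{-1}$.

(c) If $d_k(\la_0)=0$, then $S_{\la_0}$ is block-diagonal with blocks of sizes $k$ and $n-k$. Indeed, in block notation the entries of $S_{21}S_{11}^{-1}$ are, up to sign, among the minors above. They are therefore entire, and they vanish at infinity.

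\begin{lem}\label{ends}
Let $\cS$ agree with the spectral data of $\cL^\circ=(F^\circ,\Pi_0,\Pi_1)$ outside a finite set $Z$. Suppose that $\sum_{\la_0\in Z}(d_k(\la_0)-d_k^\circ(\la_0))=0$ for all $k$. Then there are rational matrices $Q_0$ (unit lower-triangular) and $Q_1$ (upper-triangular), equal to $I$ at infinity and holomorphic and invertible outside $Z$, such that $Q_0M^\circ$ and $Q_1B^\circ$ have the data $\cS$.

Let $a\in\{0,1\}$. If $\cP(\la)$ is rational and finite at infinity, and $\cP\Phi^\circ(a,\cdot)$ is subordinate to $\cS$, then
\begin{equation}\label{Pa}
\cP(\la)=\cP(\infty)\,\Pi_a^{-1}Q_a(\la)\Pi_a .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{tri} to the germs $S_{\la_0}(M^\circ)^{-1}$ and to the germs $B_{\la_0}(B^\circ)^{-1}$. The condition on the orders holds by (a). The function $\cP\Pi_a^{-1}Q_a^{-1}=\cP\Phi^\circ(a,\cdot)\,(Q_a\Pi_a\Phi^\circ(a,\cdot))^{-1}$ is entire and bounded, which gives \eqref{Pa}.
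\end{proof}

\subsection{Asymptotics}

The eigenvalues of the model problem, counted with multiplicities, satisfy the classical formula (see \cite{Yur02,B22as})
\begin{equation}\label{free}
\tilde\la_{l,k}=(-1)^{n-k}(t_{l,k}+o(1))^n,\qquad t_{l,k}=\frac{\pi(l+\chi_k)}{\sin(\pi k/n)},\qquad l\ge1 .
\end{equation}
The constants $\chi_k$ are real, because these spectra are invariant under complex conjugation.

For a data set $\cS$, list the points $\la_0$ with the multiplicities $d_k(\la_0)$ as $\la_{1,k},\la_{2,k},\dots$, and put $\beta_{l,k}=\Res_{\la=\la_{l,k}}(S_{\la_{l,k}})_{k+1,k}$. The asymptotic condition is the following.

\medskip
\noindent\textbf{(A)} For each $k=1,\dots,n-1$, the list is infinite and can be ordered so that
\begin{equation}\label{xi}
\xi_{l,k}:=l^{1-n}\bigl(|\la_{l,k}-\tilde\la_{l,k}|+l^{-\alpha_k}|\beta_{l,k}-\tilde\beta_{l,k}|\bigr),\qquad \{\xi_{l,k}\}_{l\ge1}\in l_2 .
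\end{equation}

Under (A), a large $\la_{l,k}$ is simple and differs from all $\la_{l',k\pm1}$. By (c), for large $|\la_0|$ we therefore have
\begin{equation}\label{Slarge}
S_{\la_0}=I+\sum_{(l,k):\ \la_{l,k}=\la_0}\frac{\beta_{l,k}}{\la-\la_0}E_{k+1,k},
\end{equation}
and all the indices $k$ in this sum have the same parity.

Put $\de=1/(4n)$. Let $[a_j,b_j]$, $j\ge1$, be the components of the union of all the intervals $[t_{l,k}-2\de,t_{l,k}+2\de]$, in increasing order. Each of the $n-1$ progressions has step at least $\pi$. So a component contains at most one point of each progression, and its length is less than $1$.

Consider the open disc with diameter $(a_j+\de/2,\,b_j-\de/2)$ and its rotations about the origin by the angles $\pi\nu/n$, $\nu=0,\dots,2n-1$. We call these \emph{the discs}, and denote by $\gamma_j$ the union of their $2n$ positively oriented boundaries. Only large $j$ will be used. Then the discs are at distance at least $\de$ from one another, and the circles $|\rho|=a_j$ do not meet their closures. Let $\mathcal G$ be the complement of the discs.

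\begin{prop}[\cite{SS20}; see {\cite[Proposition~4.2]{B22}}]\label{birk}
Let $F\in\Fn$. In a sector $\pi\nu/n\le\arg\rho\le\pi(\nu+1)/n$, number the $n$-th roots of unity so that $\re(\rho\om_k)=\theta_k(\rho)$. For large $|\rho|$, the system \eqref{sys} has solutions
$$Y_k=e^{\rho\om_kx}\,\Theta(\rho)\bigl((1,\om_k,\dots,\om_k^{n-1})^T+O(\eta(\rho))\bigr),\qquad k=1,\dots,n,$$
uniformly in $x$. Here $\eta(\rho)\ge|\rho|^{-1}$, and $\{\eta(\rho_j)\}\in l_2$ for every sequence that has a uniformly bounded number of terms in the annuli $t\le|\rho|\le t+1$.
\end{prop}

In particular, $\eta(\rho)\to0$ and $\{\sup_{\gamma_j}\eta\}\in l_2$. The next lemma is essentially known \cite{B21,B22as}. We prove it in the form that we need. Put
$$D(x,\rho)=\diag\bigl(|\rho|^{-p_{k,0}}e^{\theta_k(\rho)x}\bigr)_{k=1}^n,\qquad X(x,\rho)=\Theta^{-1}\Phi D^{-1}.$$

\begin{lem}\label{asy}
For every problem $\cL$ and large $\rho\in\mathcal G$, uniformly in $x\in[0,1]$,
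\begin{equation}\label{X}
X^{\pm1}=O(1),\qquad X-\tilde X=O(\eta),\qquad \Delta_k/\tilde\Delta_k=1+O(\eta).
\end{equation}
The spectral data of $\cL$ satisfy {\rm(A)}, and $\tilde\beta_{l,k}=O(l^{n-1+\alpha_k})$.
\end{lem}

\begin{proof}
Seek the $k$-th column of $\Phi$ in the form
$$\rho^{-p_{k,0}}\Bigl(\sum_{s\le k}z_sY_s+\sum_{s>k}z_se^{\rho(\om_k-\om_s)}Y_s\Bigr).$$
Divide the $i$-th boundary condition by $\rho^{p_{i,0}-p_{k,0}}$ if $i\le k$, and by $\rho^{p_{i,1}-p_{k,0}}e^{\rho\om_k}$ if $i>k$. We obtain a linear system for $z_1,\dots,z_n$ with right-hand side $e_k$. Its matrix is bounded and differs by $O(\eta)$ from the matrix for the model problem.

For $k=n$, the model determinant is a non-zero constant. For $k<n$, note that $\theta_{s'}-\theta_s\ge c|\rho|$ whenever $s'\ge s+2$. So Laplace's expansion gives the model determinant as
$$c_1+c_2e^{\rho(\om_k-\om_{k+1})}+O(e^{-c|\rho|}).$$
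The constants $c_1,c_2$ are products of determinants $\det[\om_s^{p_{i,a}}]$ over sets of consecutive roots of unity. These reduce to Vandermonde determinants, so $c_1c_2\ne0$. This is the computation behind \eqref{free}: in the sector, the large zeros of the main term are rotated points $t_{l,k}$. Hence the determinant is bounded away from zero for large $\rho\in\mathcal G$.

It follows that $z_s=O(1)$ and $z_s-\tilde z_s=O(\eta)$. Therefore $X=O(1)$ and $X-\tilde X=O(\eta)$. Since $|\det X|=1$, the inverse is bounded too. The determinant of our linear system equals $\Delta_k\det[Y_1(0),\dots,Y_n(0)]$ times a factor that is the same for $\cL$ and $\tilde\cL$. This gives the last relation in \eqref{X}.

By Rouch\'e's theorem, $\Delta_k$ and $\tilde\Delta_k$ have equally many zeros in $|\la|<a_j^n$ and in the image of each disc, for large $j$. From $M=U_0\Theta X(0,\rho)D(0,\rho)$ we get $\tilde M_{k+1,k}=O(|\rho|^{\alpha_k})$ and $M_{k+1,k}-\tilde M_{k+1,k}=O(|\rho|^{\alpha_k}\eta)$. Now integrate over the image of the circle that surrounds a root of $\tilde\la_{l,k}$:
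$$\la_{l,k}-\tilde\la_{l,k}=-\frac1{2\pi i}\oint\log\frac{\Delta_k}{\tilde\Delta_k}\,d\la,\qquad \beta_{l,k}=\frac1{2\pi i}\oint M_{k+1,k}\,d\la .$$
The contour has length $O(l^{n-1})$, and the remaining assertions follow.
\end{proof}

\section{Main equation}

Throughout this section, $\cS$ is a data set satisfying (A). We do not assume that it comes from a problem.

\subsection{Contour integration}

Fix a large $j_*$, and put $r=a_{j_*}$ and $\Gamma=\bigcup_{j\ge j_*}\gamma_j$. By (A), all sufficiently large $j_*$ have the following two properties.
\begin{itemize}
\item If $t_{l,k}<r$, then $|\la_{l,k}|<r^n$ and $|\tilde\la_{l,k}|<r^n$.
\item If $t_{l,k}>r$, then the $n$-th roots of $\la_{l,k}$ and $\tilde\la_{l,k}$ are at distance less than $\de/2$ from the points $t_{l,k}e^{\pi i\nu/n}$, $\nu\equiv n-k\pmod 2$.
\end{itemize}
In and near each disc bounded by $\Gamma$, put
$$\sigma(\la)=\sum\frac{\beta_{l,k}}{\la-\la_{l,k}}E_{k+1,k},$$
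where the sum is over the pairs $(l,k)$ for which the disc contains a root of $\la_{l,k}$. Define $\tilde\sigma$ similarly. The indices $k$ in one disc have the same parity, so all products of the matrix units involved vanish. By \eqref{Slarge}, $I+\sigma$ has the data $\cS$ in the disc, and its inverse is $I-\sigma$. Define
\begin{equation}\label{w}
w(x,\rho)=\Theta^{-1}\tilde\Phi\,(\sigma-\tilde\sigma)\,\tilde\Phi^{-1}\Theta=\tilde XD(\sigma-\tilde\sigma)D^{-1}\tilde X^{-1}.
\end{equation}
Then $w^2=0$ and
\begin{equation}\label{evol}
w(x,\rho)=e^{\rho\Omega x}w(0,\rho)e^{-\rho\Omega x}.
\end{equation}

For the pairs $(l,k)$ belonging to a given disc, the following holds on its boundary. We have $\theta_{k+1}-\theta_k=O(1)$, because $\theta_{k+1}=\theta_k$ when $(-1)^{n-k}\la>0$. Also $|\la-\la_{l,k}|,|\la-\tilde\la_{l,k}|\ge cl^{n-1}$, so $(\sigma-\tilde\sigma)_{k+1,k}=O(l^{\alpha_k}\xi_{l,k})$. Together with \eqref{X}, this gives
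\begin{equation}\label{west}
\|w(x,\rho)\|\le c\sum_{(l,k):\ t_{l,k}\in[a_j,b_j]}\xi_{l,k},\qquad \rho\in\gamma_j,\quad x\in[0,1].
\end{equation}
Thus $w(x,\cdot)\in L_2(\Gamma)$ and $w(x,\rho)\to0$ as $\rho\to\infty$, uniformly in $x$.

Let $(\mathbf Cf)(\rho)=\frac1{2\pi i}\int_\Gamma\frac{f(z)\,dz}{z-\rho}$, and let $\mathbf C_+f$ be the boundary value from inside the discs.

\begin{lem}\label{harm}
{\rm(i)} The norm of $\mathbf C_+$ in $L_2(\Gamma)$ is bounded by a constant $c_0$ independent of $j_*$.

{\rm(ii)} If a matrix function $v$ satisfies \eqref{evol} and is supported on finitely many circles, then
$$\Bigl\|\int_\Gamma[v(\cdot,z),\Omega]\,dz\Bigr\|_{L_2(0,1)}\le c\bigl(\|v(0,\cdot)\|_{L_2(\Gamma)}+\|v(1,\cdot)\|_{L_2(\Gamma)}\bigr).$$
\end{lem}

\begin{proof}
(i) On a single circle, $\mathbf C_+$ is the Riesz projection. If $z$ and $\rho$ lie on different circles with centres $z_i$ and $z_j$, then
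$$(z-\rho)^{-1}=(z_i-z_j)^{-1}+O(|z_i-z_j|^{-2}).$$
The remainder defines a bounded operator by Schur's test. For separated points on one ray, the matrix $[(z_i-z_j)^{-1}]_{i\ne j}$ is bounded in $l_2$ by the Montgomery--Vaughan inequality \cite{MV74}. For two different rays, $|z_i-z_j|\ge c(|z_i|+|z_j|)$, and Hilbert's inequality applies.

(ii) Let $\Omega_i$ be the spectral projection of $\Omega$ for the eigenvalue $\om_i$. Then $[v,\Omega]=\sum_{i\ne j}(\om_j-\om_i)\Omega_iv\Omega_j$, and for $x_0\in\{0,1\}$,
$$\Omega_iv(x,z)\Omega_j=e^{z(\om_i-\om_j)(x-x_0)}\,\Omega_iv(x_0,z)\Omega_j .$$
Fix $i\ne j$ and one of the $2n$ rays. For a suitable $x_0$, the exponential equals $e^{\zeta|x-x_0|}$, where $\zeta=\pm z(\om_i-\om_j)$ satisfies $\re\zeta\le1$ on all the circles along this ray.

For $f\in L_2(0,1)$, the function $\int_0^1f(t)e^{\zeta t}dt$ belongs to the Hardy space $H^2$ of the half-plane $\re\zeta<2$, with norm at most $c\|f\|$. Arc length on the image of the circles is a Carleson measure for this half-plane. By Carleson's embedding theorem \cite[Chapter~II]{Gar}, the norm of this function in $L_2$ of the circles is at most $c\|f\|$. Duality gives (ii).
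\end{proof}

We call $r$ \emph{admissible} if it has the two properties above, is large enough for \eqref{west} and Lemma~\ref{harm}, and satisfies $c_0\sup_{x,\rho}\|w\|<1/2$. All sufficiently large $r=a_{j_*}$ are admissible. Fix one of them. The first part of the main equation is
\begin{equation}\label{eq1}
\psi+\mathbf C_+(\psi w)=-\mathbf C_+w,\qquad \psi(x,\cdot)\in L_2(\Gamma).
\end{equation}
It is uniquely solvable by the Neumann series for each $x\in[0,1]$. Put
\begin{equation}\label{u}
T=I-\mathbf C\bigl((I+\psi)w\bigr),\qquad u(x)=\frac1{2\pi i}\sum_{j\ge j_*}\oint_{\gamma_j}\bigl[(I+\psi)w,\Omega\bigr]\,dz .
\end{equation}

\begin{lem}\label{tail}
The series in \eqref{u} converges in $L_2(0,1)$, and $u$ is diagonal and traceless. The spectral data of $\cL^\circ=(N+u,\Pi_0,\Pi_1)$ coincide with $\tilde\cS$ for $|\la_0|<r^n$ and with $\cS$ for $|\la_0|\ge r^n$. Outside the discs, $\Phi^\circ=\Theta T\Theta^{-1}\tilde\Phi$.
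\end{lem}

\begin{proof}
\textsc{Step 1. Finitely many circles.} Let $w^K=w$ on $\gamma_j$ for $j\le K$, and $w^K=0$ on the other circles. Define $\psi^K$, $T^K$, $u^K$ from $w^K$ by \eqref{eq1} and \eqref{u}. The inner and outer boundary values of $T^K$ satisfy $T^K_+=I+\psi^K$ and $T^K_-=T^K_+(I+w^K)$. Since $\det(I+w^K)=1$, Liouville's theorem gives $\det T^K=1$.

Put $Z=T^Ke^{\rho\Omega x}$. By \eqref{evol}, the jump of $Z$ does not depend on $x$, so $Z'Z^{-1}$ is entire in $\rho$. At infinity,
$$T^K=I+\frac1{2\pi i\rho}\int_\Gamma(I+\psi^K)w^Kdz+O(\rho^{-2}).$$
Consequently $Z'=(\rho\Omega+u^K)Z$.

Let $\epsilon=e^{2\pi i/n}$. Then $w(x,\epsilon\rho)=\Theta(\epsilon)^{-1}w(x,\rho)\Theta(\epsilon)$. By uniqueness, $T^K$ has the same symmetry. Hence $u^K$ commutes with $\Theta(\epsilon)$, so it is diagonal. It is traceless because it is a commutator.

The exterior function $T^K$ continues meromorphically into the discs as $T^K_+(I+w^K)$, so it is rational. Let $\cP^K=\Theta T^K\Theta^{-1}$ be defined by this rational function. By the symmetry, $\cP^K$ is a rational function of $\la$. Its entries are $\rho^{i-j}T^K_{ij}$ with $|i-j|<n$. Therefore $\cP^K$ is finite at $\la=0$ and at $\la=\infty$. Moreover, $\cP^K(x,0)$ is upper-triangular and $\cP^K(x,\infty)$ is unit lower-triangular.

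The matrix $\Phi^K=\cP^K\tilde\Phi$ solves \eqref{sys} with $F=N+u^K$. In the discs with $j_*\le j\le K$,
$$\Phi^K=\Theta T^K_+\Theta^{-1}\cdot\tilde\Phi(I-\tilde\sigma)\cdot(I+\sigma),$$
and the first two factors are holomorphic and invertible. So $\Phi^K$ has the data $\cS$ in these discs and the data $\tilde\cS$ elsewhere.

\textsc{Step 2. Boundary conditions.} The data of $\Phi^K$ and the problem $\tilde\cL$ satisfy the assumptions of Lemma~\ref{ends}, with $0\notin Z$. Thus $\cP^K(a,\la)=g\,\Pi_a^{-1}Q_a(\la)\Pi_a$ for $a=0,1$. Here $g$ is unit lower-triangular and $gA$ is upper-triangular, where $A=\Pi_a^{-1}Q_a(0)\Pi_a$.

Let $\mathfrak A$ be the algebra of the matrices $A_1$ such that $\Pi_aA_1\Pi_a^{-1}$ is lower-triangular (if $a=0$) or upper-triangular (if $a=1$). It is spanned by matrix units, it contains $A$, and its invertible elements have non-zero diagonal entries. Reduce $A$ to upper-triangular form by Gaussian elimination. A multiple of row $j$ is subtracted from row $i>j$ only if the current entry $(i,j)$ is non-zero, and then $E_{i,j}\in\mathfrak A$. So the elimination stays within $\mathfrak A$, and all the pivots are non-zero. By uniqueness of the triangular factorization, $g\in\mathfrak A$.

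Consequently, $\Pi_0\Phi^K(0,\la)=(\Pi_0g\Pi_0^{-1})Q_0\tilde M$ is unit lower-triangular. In the same way, $\Pi_1\Phi^K(1,\la)$ is upper-triangular.

\textsc{Step 3. Passage to the limit.} By \eqref{west}, $w^K\to w$ in $L_2(\Gamma)\cap L_\infty(\Gamma)$, uniformly in $x$. Hence $\psi^K\to\psi$ in $L_2(\Gamma)$ and $\psi^Kw^K\to\psi w$ in $L_1(\Gamma)$, uniformly in $x$. So the part of $u^K$ that contains $\psi^K$ converges uniformly on $[0,1]$, and so does the corresponding part of the series \eqref{u}. The part linear in $w$ converges in $L_2(0,1)$ by Lemma~\ref{harm}(ii). Thus $u^K\to u$ in $L_2(0,1)$.

Also $T^K\to T$, uniformly in $x$ and locally uniformly outside the closed discs. The differential equation and the boundary conditions pass to the limit. Hence $\Theta T\Theta^{-1}\tilde\Phi=\Phi^\circ$.

Finally, fix $j\ge j_*$. Let $\Sigma$ be the rational matrix of Lemma~\ref{tri} that has the asserted data in $|\la|<a_j^n$. For $K\ge j$, the functions $M^K\Sigma^{-1}$ are holomorphic in this disc. They converge uniformly to $M^\circ\Sigma^{-1}$ near its boundary. By the maximum principle and analytic continuation, $M^\circ\Sigma^{-1}$ is holomorphic in the disc.
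\end{proof}

\subsection{Linear equation in a finite-dimensional space}

The data set $\cS$ and the problem $\cL^\circ$ satisfy the assumptions of Lemma~\ref{ends}. Let $Q_0,Q_1$ be the corresponding matrices, and put
$$A(x,\la)=C^\circ(x,\la)Q_0(\la)^{-1}=\Phi^\circ(Q_0M^\circ)^{-1}.$$
For a row $p(\la)$, the product $pA$ is entire if and only if $p\Phi^\circ$ is subordinate to $\cS$.

For a meromorphic function $f$ with finitely many poles, let $f_-$ be the sum of its principal parts. Define a finite-dimensional space and an operator on it by
$$\mathcal X=\{(fQ_0)_-\colon f\text{ is an entire row}\},\qquad \mathcal R(x)y=\bigl((y(C^\circ)^{-1})_-\,A\bigr)_-\,Q_0 .$$

Let us check that $\mathcal R(x)$ maps $\mathcal X$ into itself. Let $h$ be an entire row and write $(hQ_0^{-1})_-=hQ_0^{-1}-h_1$, where $h_1$ is entire. The row $(hQ_0^{-1})_-Q_0=h-h_1Q_0$ is rational and vanishes at infinity. So it equals $-(h_1Q_0)_-$, which lies in $\mathcal X$. If $y=(fQ_0)_-$, then $(y(C^\circ)^{-1})_-C^\circ=fQ_0+h$ with $h$ entire. Hence $\mathcal R(x)y=(hQ_0^{-1})_-Q_0\in\mathcal X$.

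The matrix of $\mathcal R(x)$ depends polynomially on finitely many Taylor coefficients of $C^\circ(x,\cdot)^{\pm1}$. It is therefore absolutely continuous in $x$. Put $\mathfrak D(x)=\det\mathcal R(x)$, with $\mathfrak D=1$ if $\mathcal X=\{0\}$. The second part of the main equation is
\begin{equation}\label{eq2}
\mathcal R(x)y_j=-(e_j^TA)_-\,Q_0,\qquad y_j\in\mathcal X,\quad j=1,\dots,n .
\end{equation}

\begin{lem}\label{fin}
For fixed $x$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\mathfrak D(x)\ne0$;
\item[\rm(ii)] if $p$ is a rational row, $p(\infty)=0$ and $p\Phi^\circ$ is subordinate to $\cS$, then $p=0$;
\item[\rm(iii)] there is a rational matrix $\cP$ such that $\cP(\infty)=I$ and $\cP\Phi^\circ$ is subordinate to $\cS$.
\end{enumerate}
In this case, $\cP$ is unique, $\det\cP=1$, and the $j$-th row of $\cP$ is $e_j^T+(y_j(C^\circ)^{-1})_-$.
\end{lem}

\begin{proof}
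Fix a constant row $e$. For $y\in\mathcal X$, put $p=e+(y(C^\circ)^{-1})_-$, so that $y=(pC^\circ)_-$. The equation $\mathcal Ry=-(eA)_-Q_0$ says exactly that $pA$ is entire.

Conversely, let $p$ be rational, $p(\infty)=e$, and let $f=pA$ be entire. Then $p=fQ_0(C^\circ)^{-1}$, so $p$ has the above form with $y=(fQ_0)_-$. This proves that (i) and (ii) are equivalent and imply (iii), with the stated formula.

Assume (iii). Since $\det A=\pm1$, the function $\det\cP$ is entire, and hence equal to $1$. For $p$ as in (ii), the row $p\cP^{-1}=(pA)(\cP A)^{-1}$ is entire and vanishes at infinity. So $p=0$.
\end{proof}

If $\mathfrak D(x)\ne0$, write $\cP(x,\la)=I+\cP_1(x)/\la+O(\la^{-2})$. We now state the main result.

\begin{thm}\label{main}
Let $n\ge2$, and let the orders $p_{s,a}$ be arbitrary. A data set $\cS$ is the spectral data of a problem with $F\in\Fn$ if and only if it satisfies {\rm(A)} and $\mathfrak D(x)\ne0$ for all $x\in[0,1]$. The latter condition does not depend on the admissible radius $r$.

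In this case, the main equation \eqref{eq1}, \eqref{eq2} is uniquely solvable for each $x$. The data $\cS$ are the spectral data of $\cL^\bullet=(F^\bullet,\Pi_0,\Pi_1)$, where
\begin{equation}\label{rec}
F^\bullet=N+u+[\cP_1,E],\qquad \Phi^\bullet=\cP\Phi^\circ .
\end{equation}
A problem $\cL$ has the spectral data $\cS$ if and only if $\Phi=g\Phi^\bullet$ for an absolutely continuous unit lower-triangular matrix $g(x)$. Then $F=g'g^{-1}+gF^\bullet g^{-1}$, and $\cL$ has the same Weyl solutions as $\cL^\bullet$.
\end{thm}

\begin{proof}
\textsc{Sufficiency.} Let $\mathfrak D\ne0$ on $[0,1]$. Then $\cP$ is rational in $\la$ with a fixed denominator, and its coefficients are absolutely continuous in $x$. The matrix $H=\cP A$ is entire in $\la$, and $\det H=\pm1$. For almost every $x$, the principal parts of $H'$ are the derivatives of those of $H$, so they vanish. Thus
$$H'H^{-1}=\cP'\cP^{-1}+\cP(N+u+\la E)\cP^{-1}=\la E+N+u+[\cP_1,E]+O(\la^{-1})$$
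is entire, and hence equals $F^\bullet+\la E$.

The matrix $[\cP_1,E]$ is continuous and traceless, and its non-zero entries lie in the first column and the last row. So $F^\bullet\in\Fn$. The matrix $\cP\Phi^\circ=HQ_0M^\circ$ solves \eqref{sys} with $F=F^\bullet$ and has the data $\cS$. By \eqref{Pa},
$$\Pi_0\cP(0,\la)\Phi^\circ(0,\la)=Q_0M^\circ,\qquad \Pi_1\cP(1,\la)\Phi^\circ(1,\la)=Q_1B^\circ .$$
These matrices are unit lower-triangular and upper-triangular, respectively. Hence $\cP\Phi^\circ=\Phi^\bullet$.

\textsc{Necessity.} Let $\cS$ be the spectral data of $\cL$. Then (A) holds by Lemma~\ref{asy}. Take any admissible $r$ and construct $\cL^\circ$. The matrix $\hat\cP=\Phi(\Phi^\circ)^{-1}$ has finitely many poles, since the data of the two problems agree for $|\la_0|\ge r^n$. By \eqref{X}, on the circles $|\rho|=a_j$,
$$\Theta^{-1}\hat\cP\Theta=X(X^\circ)^{-1}=I+o(1).$$
So $\hat\cP_{ik}=\rho^{i-k}(\de_{i,k}+o(1))=o(\la)$ on these circles. Therefore $\hat\cP$ is rational, and $g(x):=\hat\cP(x,\infty)$ is finite and unit lower-triangular.

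The matrix $g^{-1}\hat\cP$ satisfies Lemma~\ref{fin}(iii). Hence $\mathfrak D(x)\ne0$ for every $x$, and $\Phi=g\Phi^\bullet$. This identity shows that $g$ is absolutely continuous. Differentiating it and using $gEg^{-1}=E$, we obtain the formula for $F$. The first rows of $\Phi$ and $\Phi^\bullet$ agree because $e_1^Tg=e_1^T$. Conversely, a factor $g(x)$ does not change the data.
\end{proof}

The proof gives the following solution of Problem~\ref{prob}.

\begin{alg}\label{alg}
Let a data set $\cS$ satisfying (A) be given.
\begin{enumerate}
\item Choose an admissible $r$ and form $w$ by \eqref{w}.
\item Solve \eqref{eq1} by iteration and find $u$ by \eqref{u}.
\item Find $C^\circ$ and $M^\circ$ for the problem $\cL^\circ$, and find $Q_0$ by Lemma~\ref{ends}.
\item If $\mathfrak D$ has a zero on $[0,1]$, no problem has the data $\cS$. Otherwise solve \eqref{eq2} and apply \eqref{rec}.
\end{enumerate}
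\end{alg}

\begin{remark}
The determinant condition cannot be dropped. Let $n=2$, $p_{s,0}=s-1$ and $p_{s,1}=2-s$. In the model data, replace the weight number $2\pi^2$ at $\la_0=-\pi^2$ by $\beta\ne0$. Then (A) holds, $u=0$, and
$$\mathfrak D(x)=1+(\beta\pi^{-2}-2)\int_0^x\sin^2\pi t\,dt .$$
This function has a zero on $[0,1]$ exactly when $\beta<0$.
\end{remark}

\subsection{Stability}

Let $\cS$ be the spectral data of a problem, and fix an admissible $r$. Let $\breve\cS$ be a data set satisfying (A), with $|\breve\la_{l,k}|<r^n$ whenever $t_{l,k}<r$. Denote by $\Sigma$ and $\breve\Sigma$ the rational matrices that Lemma~\ref{tri} associates with the parts of $\cS$ and $\breve\cS$ in $|\la_0|<r^n$. Define $\breve\xi_{l,k}$ by \eqref{xi} with $\breve\cS$ in place of $\tilde\cS$, and put
$$\varrho=\max_{|\la|=r^n}\|\Sigma(\la)-\breve\Sigma(\la)\|+\Bigl(\sum_{t_{l,k}>r}\breve\xi_{l,k}^{\,2}\Bigr)^{1/2}.$$
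The multiplicities of the individual points may differ in the two data sets.

\begin{thm}\label{stab}
There are $\varepsilon,c>0$, depending on $\cS$ and $r$, with the following property. If $\varrho<\varepsilon$, then $\breve\cS$ is the spectral data of a problem, and $\|\breve F^\bullet-F^\bullet\|_{L_2(0,1)}\le c\varrho$.
\end{thm}

\begin{proof}
The proof of \eqref{west} gives the same bound for $w-\breve w$ in terms of $\breve\xi_{l,k}$. So $r$ is admissible for $\breve\cS$ when $\varrho$ is small. By \eqref{eq1}, \eqref{u} and Lemma~\ref{harm}, we have $\|u-\breve u\|_{L_2}\le c\varrho$, and $\Phi^\circ-\breve\Phi^\circ=O(\varrho)$ on the circle $|\la|=r^n$. Here and below the estimates are uniform in $x$.

The matrix $H=\cP\Phi^\circ\Sigma^{-1}$ is holomorphic and invertible for $|\la|\le r^n$. On the circle,
$$v:=\cP\breve\Phi^\circ\breve\Sigma^{-1}H^{-1}=I+O(\varrho).$$
A Neumann series as in \eqref{eq1} gives matrices $G_+$ and $G_-$, holomorphic inside and outside the circle respectively, with $G_+=G_-v$ and $G_-(\infty)=I$. Moreover, $G_--I=O(\varrho)$ in $L_2$ of the circle.

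The matrix $\breve\cP=G_-\cP$ continues into the disc as $G_+H\breve\Sigma(\breve\Phi^\circ)^{-1}$. So it is rational and satisfies Lemma~\ref{fin}(iii) for $\breve\cS$. By Theorem~\ref{main}, $\breve\cS$ is the spectral data of a problem. Finally, $\breve\cP_1-\cP_1=O(\varrho)$, and \eqref{rec} gives the estimate.
\end{proof}

\section{Self-adjoint case}

In this section, assume that $p_{s,a}+p_{n+1-s,a}=n-1$ for all $s$ and $a$. Put $m=\lfloor n/2\rfloor$. Let $\kappa=-i$ for even $n$ and $\kappa=(-1)^m$ for odd $n$, and define
$$\cJ=\kappa\bigl[(-1)^{k+1}\de_{k,n+1-j}\bigr]_{k,j=1}^n,\qquad \cJ_a=\Pi_a\cJ\Pi_a^{-1}.$$
These matrices are anti-diagonal and Hermitian, and their squares equal $I$. For odd $n$, their central entry is $1$. A problem is called \emph{self-adjoint} if
$$F^*\cJ+\cJ F=0,\qquad U_a^*\cJ_aU_a=\cJ,\quad a=0,1 .$$

Put $z=\kappa\la$, $\la^\dagger=(-1)^n\bar\la$ and $A^\dagger(\la)=A(\la^\dagger)^*$. The map $\la\mapsto\la^\dagger$ is the reflection in the axis $\re z=0$. Let $P$ be the projection onto the first $m$ coordinates, and put
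$$G_{\la_0}=S_{\la_0}PS_{\la_0}^{-1}\cJ_0 .$$

\begin{thm}\label{sa}
A data set $\cS$ is the spectral data of a self-adjoint problem with $F\in\Fn$ if and only if it satisfies {\rm(A)} and the following two conditions.
\begin{enumerate}
\item[\rm(B)] $(S_{\la_0^\dagger})^\dagger\cJ_0S_{\la_0}=\cJ_0$ for all $\la_0$.
\item[\rm(C)] If $\re(\kappa\la_0)>0$, then $G_{\la_0}$ has no pole. If $\re(\kappa\la_0)=0$, then $G_{\la_0}$ has at most a simple pole, and $\kappa\Res_{\la=\la_0}G_{\la_0}$ is Hermitian and negative semidefinite.
\end{enumerate}
\end{thm}

\begin{proof}
\textsc{Step 1. Necessity.} For a self-adjoint problem, differentiation shows that $\Phi^\dagger\cJ\Phi$ does not depend on $x$. So it equals both $M^\dagger\cJ_0M$ and $B^\dagger\cJ_1B$. The first matrix vanishes below the anti-diagonal and agrees with $\cJ_0$ on it. The second vanishes above the anti-diagonal. Hence $M^\dagger\cJ_0M=\cJ_0$.

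The map $A\mapsto\cJ_0(A^\dagger)^{-1}\cJ_0$ is multiplicative, preserves unit lower-triangular matrices, and fixes $M$. The local factorization $M=HS_{\la_0}$ with holomorphic $H$ is unique. This gives (B). It also gives $\cJ_0H^{-1}\cJ_0=H^\dagger$ when $\la_0=\la_0^\dagger$.

Put $G=MPM^{-1}\cJ_0$, and let $\re z>0$ with $\la$ not a pole of $M$. For $v\in\mathbb C^n$, write $\cJ_0v=v_1+v_2$ with $v_1=Gv$. Then
$$2\re(v^*Gv)=v^*\cJ_0v+v_1^*\cJ_0v_1-v_2^*\cJ_0v_2 .$$
The first $m$ coordinates of $v_2$ vanish, so $v_2^*\cJ_0v_2\ge0$. The solution $Y=Cv_1$ is a combination of the first $m$ columns of $\Phi$. So the last $n-m$ coordinates of $U_1Y(1)$ vanish, and $Y(1)^*\cJ Y(1)=0$. Since $(Y^*\cJ Y)'=2\re z\,|e_1^TY|^2$, we get $v_1^*\cJ_0v_1\le0$.

Thus the real part of $v^*Gv$ is bounded above in the half-plane $\re z>0$. Such a meromorphic function has no poles in the half-plane. Its poles on the boundary are simple, with negative residues in the variable $z$. By polarization, $G$ has the properties stated in (C). They carry over to $G_{\la_0}$, because $G=HG_{\la_0}\cJ_0H^{-1}\cJ_0$, and this equals $HG_{\la_0}H^\dagger$ when $\la_0=\la_0^\dagger$.

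\textsc{Step 2. The determinant does not vanish.} Assume (A), (B) and (C), and fix $x$. Let $p$ be as in Lemma~\ref{fin}(ii), and put $\phi=p\Phi^\circ=(\phi_1,\dots,\phi_n)$. We must show that $\phi=0$. Since $p\Theta=O(\rho^{-1})$, the estimates \eqref{X} give
\begin{equation}\label{phi}
|\phi_k(\la)|\le c|\rho|^{-1-p_{k,0}}e^{\theta_kx}\qquad\text{on the circles }|\rho|=a_j .
\end{equation}
Replacing $\la$ by $\la^\dagger$ turns $\theta_{n+1-k}$ into $-\theta_k$. Hence the functions
$$f_0=\phi\cJ_0\phi^\dagger,\qquad f=\phi P\cJ_0\phi^\dagger$$
are $O(|\rho|^{-n-1})$ on these circles.

Write $\phi=hS_{\la_0}$ near $\la_0$ and $\phi=h_1S_{\la_0^\dagger}$ near $\la_0^\dagger$, with holomorphic rows $h$ and $h_1$. By (B), $f_0=h\cJ_0h_1^\dagger$ and $f=hG_{\la_0}h_1^\dagger$. So $f_0$ is entire, and therefore $f_0\equiv0$.

By (C), $f$ is holomorphic for $\re z>0$. Its poles on the axis $\re z=0$ are simple, with residues $-\mu_{\la_0}$ in the variable $z$, where
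$$\mu_{\la_0}=-h(\la_0)\bigl(\kappa\Res G_{\la_0}\bigr)h(\la_0)^*\ge0 .$$
On the axis, $f_0=0$ gives $2\re f=-(n-2m)|\phi_{m+1}|^2$. Integrate $f\,dz$ over the boundary of the half-disc $\re z>0$, $|z|<a_j^n$, indented at the poles. The integral over the large arc tends to zero. Taking imaginary parts, we obtain
$$\frac{n-2m}2\int_{\re z=0,\ |z|<a_j^n}|\phi_{m+1}|^2\,|dz|+\pi\sum_{|\la_0|<a_j^n}\mu_{\la_0}=o(1),\qquad j\to\infty .$$
Thus all $\mu_{\la_0}$ vanish, and $\phi_{m+1}\equiv0$ if $n$ is odd. In either case $\phi=\phi P+\phi P'$, where $P'=\cJ_0P\cJ_0$ is the projection onto the last $m$ coordinates.

We claim that $\phi P$ is subordinate to $\cS$. By semidefiniteness, $h(\la_0)\Res G_{\la_0}=0$ for $\la_0$ on the axis. So $\phi PS_{\la_0}^{-1}=hG_{\la_0}\cJ_0$ is holomorphic at $\la_0$ whenever $\re(\kappa\la_0)\ge0$. Now let $\re(\kappa\la_0)<0$. Then $G_{\la_0^\dagger}$ has no pole, so it is constant, and $S_{\la_0^\dagger}$ commutes with $P$. By (B), $S_{\la_0}$ commutes with $P'$. Hence $\phi PS_{\la_0}^{-1}=h(I-P')$ is holomorphic. The claim is proved, and $\phi P'$ is subordinate to $\cS$ as well.

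Suppose that $\phi P\ne0$, and let $\phi_k$, $k\le m$, be its last non-zero component. The $k$-th component of $\phi PS_{\la_0}^{-1}$ equals $\phi_k$, so $\phi_k$ is entire. Since $\theta_k\le0$ for $k\le m$, the estimate \eqref{phi} gives $\phi_k\equiv0$, a contradiction.

Suppose that $\phi P'\ne0$, and let $\phi_k$, $k>n-m$, be its first non-zero component. The upper-triangular matrix $\hat B=Q_1B^\circ$ has the data $\cS$. So the $k$-th component $\phi_k/\hat B_{kk}$ of $\phi P'\hat B^{-1}$ is entire. From $(B^\circ)^{-1}=D^{-1}(X^\circ)^{-1}\Theta^{-1}\Pi_1^{-1}$ at $x=1$, we get
$$|\hat B_{kk}|^{-1}\le c|\rho|^{p_{k,0}}e^{-\theta_k}$$
on the circles. Since $\theta_k\ge0$ for $k>n-m$, it follows that $\phi_k/\hat B_{kk}=O(\rho^{-1})$ there. Again $\phi_k\equiv0$, a contradiction.

Thus $\phi=0$. By Lemma~\ref{fin} and Theorem~\ref{main}, $\cS$ is the spectral data of a problem $(F,\Pi_0,\Pi_1)$. Let $\Phi$ be its matrix solution.

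\textsc{Step 3. A self-adjoint representative.} The matrix $\Phi^\#=\cJ(\Phi^\dagger)^{-1}\cJ_0$ solves \eqref{sys} with $-\cJ F^*\cJ\in\Fn$ in place of $F$. It satisfies the same boundary conditions as $\Phi$, and by (B) it has the data $\cS$. By Theorem~\ref{main}, $\Phi^\#=g\Phi$, where $g(x)$ is absolutely continuous and unit lower-triangular. The matrix $\cJ g=(\Phi^\dagger)^{-1}\cJ_0\Phi^{-1}$ is independent of $\la$ and invariant under $\dagger$. So $g^*\cJ=\cJ g$.

Define $g_1=g^{1/2}$ by the finite binomial series in $g-I$. Then $g_1^*\cJ=\cJ g_1$, and hence
\begin{equation}\label{symm}
(g_1\Phi)^\dagger\cJ(g_1\Phi)=\Phi^\dagger\cJ g\Phi=\cJ_0 .
\end{equation}
The matrix $g_1\Phi$ solves \eqref{sys} with $F_1=g_1'g_1^{-1}+g_1Fg_1^{-1}\in\Fn$. Differentiating \eqref{symm} gives $F_1^*\cJ+\cJ F_1=0$.

The matrix $\Pi_ag(a)\Pi_a^{-1}=\Pi_a\Phi^\#(a,\la)(\Pi_a\Phi(a,\la))^{-1}$ has a unit diagonal. It is lower-triangular for $a=0$ and upper-triangular for $a=1$. The same is then true of $\Pi_ag_1(a)\Pi_a^{-1}$. So $g_1\Phi$ satisfies the boundary conditions, and the self-adjoint problem $(F_1,\Pi_0,\Pi_1)$ has the spectral data $\cS$.
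\end{proof}

\begin{remark}
Let $p_{s,0}=s-1$ and $p_{s,1}=n-s$. Suppose that all the eigenvalues are simple and that neighbouring spectra are disjoint. Then \eqref{Slarge} holds for all $\la_0$, with $\beta_{l,k}\ne0$. For a suitable numbering, (B) and (C) become
$$\la_{l,k}=(-1)^n\overline{\la_{l,n-k}},\qquad \beta_{l,k}=(-1)^n\overline{\beta_{l,n-k}},$$
together with $(-1)^{m+1}\beta_{l,m}>0$ for even $n$, or $(-1)^{m+1}\re\la_{l,m}>0$ for odd $n$. These are the sufficient conditions of \cite{B24}. Theorem~\ref{sa} shows that the inequality for odd $n$ is also necessary.
\end{remark}

\section{Reconstruction of the coefficients}

Let $m=\lfloor n/2\rfloor$. Put $q=2$ for even $n$ and $q=1$ for odd $n$. The Mirzoev--Shkalikov class is defined by
\begin{equation}\label{MS}
\tau_{2k+j}\in W_q^{-(m-k-j)}(0,1),\qquad j=0,1,\quad 0\le 2k+j\le n-2 .
\end{equation}
It contains the three classes treated in \cite{B22}. By \cite{MS16,MS19}, the expression \eqref{ell} with such coefficients has an associated matrix $F\in\Fn$ with the following property. If $y^{[0]},\dots,y^{[n-1]}$ are absolutely continuous, then $y\in W_q^{n-m}(0,1)$ and $\ell_n(y)=y^{[n]}$ in the sense of distributions.

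\begin{thm}\label{coef}
Let $\cS$ be the spectral data of $(F,U_0,U_1)$, where $F$ is such an associated matrix. Let $\cL^\bullet$ be given by Algorithm~\ref{alg}. For $f\in C_0^\infty(0,1)$, put
$$(\mathcal Af)(x)=\frac{d^{n-m}}{dx^{n-m}}\int_0^xe_1^TC^\bullet(x,0)\,C^\bullet(t,0)^{-1}e_n\,f^{(m)}(t)\,dt .$$
Then $\mathcal A$ extends to a bounded invertible operator in $L_q(0,1)$, and
\begin{equation}\label{ellrec}
\ell_n(\varphi)=\bigl(\mathcal A^{-1}\varphi^{(n-m)}\bigr)^{(m)},\qquad \varphi\in C_0^\infty(0,1).
\end{equation}
This formula determines all the coefficients $\tau_\nu$.
\end{thm}

\begin{proof}
Write each $\tau_\nu$ as a derivative of an $L_q$ function, of the order given in \eqref{MS}. Leibniz's rule gives
$$\ell_n(y)=y^{(n)}+\sum(s_{i,j}\,y^{(i)})^{(j)},\qquad s_{i,j}\in L_q(0,1),$$
where the sum is over $0\le i,j\le m$ with $i+j<2m$. Let $\mathcal I$ be integration from $0$. For $y\in W_q^{n-m}$ vanishing near $0$, we get
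\begin{equation}\label{volt}
\ell_n(y)=\bigl((1+\mathcal V)y^{(n-m)}\bigr)^{(m)},\qquad \mathcal V=\sum\mathcal I^{m-j}s_{i,j}\,\mathcal I^{n-m-i}.
\end{equation}
(Operator forms of this kind have been used by Buterin; see the account in \cite{B25}.) The operator $\mathcal V$ is a Volterra integral operator. Its kernel is square-integrable for even $n$, and is bounded by an integrable function of $x$ for odd $n$. In both cases $1+\mathcal V$ is invertible in $L_q(0,1)$.

By Theorem~\ref{main},
$$C(x,0)C(t,0)^{-1}=g(x)C^\bullet(x,0)C^\bullet(t,0)^{-1}g(t)^{-1},$$
and we have $e_1^Tg=e_1^T$, $g^{-1}e_n=e_n$. So the integral in the definition of $\mathcal A$ is the solution $y$ of $y^{[n]}=f^{(m)}$ for the matrix $F$, with zero initial data. This solution vanishes near $0$. By \eqref{volt}, the function $(1+\mathcal V)y^{(n-m)}-f$ has zero $m$-th derivative and vanishes near $0$. Hence it is zero, and $\mathcal A=(1+\mathcal V)^{-1}$. Now \eqref{ellrec} follows from \eqref{volt}.

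On smooth functions, $\ell_n(\varphi)=\varphi^{(n)}+\sum_{\nu\le n-2}b_\nu\varphi^{(\nu)}$ with distributions $b_\nu$. Taking $\varphi$ equal to $1,x,\dots,x^{n-2}$ on a compact subinterval gives the $b_\nu$ there, one after another. Finally, $b_\nu$ equals $\tau_\nu$ (for even $\nu$) or $2\tau_\nu$ (for odd $\nu$) plus a linear combination of derivatives of the $\tau_{\nu'}$ with $\nu'>\nu$. This gives $\tau_{n-2},\dots,\tau_0$.
\end{proof}

\section{Conclusion}

We have described the spectral data of the whole class $\Fn$, for every order and for arbitrary multiplicities. Apart from the asymptotics, the only obstruction to existence is a zero of a finite determinant. For self-adjoint problems the description is fully explicit. The reconstruction starts from one fixed model problem, is locally Lipschitz, and yields all the coefficients in the Mirzoev--Shkalikov classes.

Two questions are not addressed here. We do not single out, among all spectral data, those that belong to a prescribed subclass such as \eqref{MS}. In particular, the smoothness conclusions of \cite{B24,B26} do not follow from our theorems. Also, our stability estimate is local, and we have not proved a uniform estimate like that of \cite{B26} for the class $\Fn$.

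\end{document}
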